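\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\conv}{\operatorname{conv}}
\numberwithin{equation}{section}

\begin{document}
\title{On metrically incomplete Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-discrete Euclidean buildings are rarely metrically complete. We show that nevertheless, in every Euclidean building, a finite system of convex bounds on distances or vector distances has an exact solution as soon as it has approximate ones. In particular, every finite set of isometries attains its minimal joint displacement, and every finite set of points has a barycenter. The main tool is a canonical non-expanding vector field which pushes the metric completion back into the building.
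\end{abstract}

\section{Introduction}

Euclidean buildings in the sense of Tits (\cite{Tit86}) are CAT(0) spaces covered by Euclidean apartments, with no discreteness condition on the way they branch. They include the buildings which Bruhat and Tits (\cite{BT72}) attach to groups over valued fields, as well as all $\R$-trees without leaves and many two-dimensional buildings of no algebraic origin.

The standard existence theorems of CAT(0) geometry, for fixed points, axes, barycenters or energy minimizers, require a complete metric. Martin, Schillewaert, Steinke and Struyve (\cite{MSSS}) determined when this hypothesis is available. Apart from some exceptional cases, a Bruhat-Tits building of dimension at least two is complete exactly when the completion of its coordinate algebra is spherically complete. This condition is restrictive. It fails for $\overline{\mathbb{Q}}_p$, for $\mathbb{C}_p$ and for fields of Puiseux series. One is therefore led to ask which of the existence theorems survive without it.

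Two instances are known. Struyve (\cite{Str11}) used the center conjecture to extend the Bruhat-Tits fixed point theorem to finitely generated bounded groups acting on incomplete buildings. Le Bars, L\'ecureux and Schillewaert (\cite[Thm.~E]{LLS}) removed completeness from Parreau's theorem that a single isometry attains its minimal displacement (\cite[Cor.~4.2]{Par00}). A recent account of both, with applications, is given in~\cite{Sch26}. We are not aware of a corresponding general result for two isometries without a common fixed point, or even for the barycenter of three points.

The purpose of this paper is to settle all problems of this kind at once. We prove the following.

\bigskip
{\em In any Euclidean building, a finite system of inequalities $\dd(gx_p,x_q)\leq r$ and $\dd(y,x_q)\leq r$, with given isometries $g$, given points $y$ and unknown points $x_i$, has an exact solution provided it has arbitrarily good approximate solutions. The same holds for convex bounds on vector distances.}
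\bigskip

No restriction is placed on the type of the building, on its coordinate algebra or on the isometries, and the approximate solutions may escape to infinity. The precise statements are Theorems~\ref{thm:push} and~\ref{thm:main} in Section~\ref{section:results}, where some consequences are also given.

We use two tools. An induction over parallel sets, based on a theorem of Caprace and Lytchak (\cite{CL10}), gives a solution in the metric completion $\Xb$ of the building $X$. The main work is to move this solution into $X$ without increasing any of the distances. For a single fixed point, as in~\cite{Str11}, one invariant direction leading into $X$ is enough. Here the directions and speeds at different points have to match exactly. We realize $\Xb$ as the intersection of two complete buildings, and take at each point a suitably scaled weighted incenter of its tangent cone. Weighted incenters are due to Ramos-Cuevas (\cite{RC14}), who used them for fixed point sets in spherical buildings, and Section~\ref{section:depth} adapts his method. The scaling is the one familiar from Kempf's theory of instability (\cite{Kem78}). The new point is that these vectors form a field on $\Xb$ which does not increase vector distances.

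\section{Tools to study the metric completion}

After recalling some facts about buildings, we describe the local structure of the completion in Sections~\ref{section:inter} to~\ref{section:depth}. Section~\ref{section:complete} treats systems of inequalities in complete buildings.

\subsection{Buildings and vector distances}

Let $W$ be a finite reflection group on a Euclidean vector space $E$, and let $(X,\dd)$ be a Euclidean building modelled on $(E,W)$. We allow all of $W\ltimes E$ as changes of charts, and we use the maximal system of apartments. Isometries are surjective by convention. A \emph{chamber at $z$} is a germ of a sector with tip $z$, and a \emph{panel at $z$} is a codimension one face of such a germ. A \emph{Weyl polyhedron} is an intersection of finitely many half-apartments of one apartment.

We use the following standard facts; see \cite{Par00} and \cite[\S 4]{KL97}, and for the last one \cite[Thm.~5.1.1]{KL97} and \cite[Lem.~4.4]{Str11}.
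\begin{itemize}
\item[(B1)] Two apartments meet in a (possibly empty) Weyl polyhedron, on which their charts differ by an element of $W\ltimes E$.
\item[(B2)] Any two chambers, at the same point or at different points, lie in a common apartment.
\item[(B3)] A chamber with a panel in the wall of a half-apartment $D$ lies in an apartment containing $D$.
\item[(B4)] If $z$ is a point of an apartment $A$, there is a 1-Lipschitz retraction onto $A$ which preserves distances from $z$.
\item[(B5)] For a non-principal ultrafilter $\omega$ on $\mathbb{N}$, the metric ultrapower $X^\omega$ is a complete building modelled on $(E,W)$. It contains $X$ as a convex union of apartments, and isometries of $X$ extend to it.
\end{itemize}

The germs of constant speed geodesics starting at $z$ are called \emph{vectors at $z$}. They form a cone $T_zX$ over a spherical building, whose apartments correspond to the subspaces $T_zA$. A chart identifies $T_zA$ with $E$. For a vector $v$ at $z$ and small $t\geq 0$ we write $z+tv$ for the point reached at time $t$.

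The \emph{vector distance} $\sigma(x,y)$ is the $W$-orbit of $y-x$, computed in any chart. It depends uniformly continuously on $x$ and $y$, and so extends to the completion. A $W$-invariant function on $E$ can be evaluated at it.

\begin{lemma}\label{lem:convex}
Let $N:E\to\R$ be sublinear and $W$-invariant. Then $N\circ\sigma$ is convex on $X\times X$. Consequently, if $Q\subset E$ is compact, convex and $W$-invariant, the condition $\sigma(x,y)\subset Q$ defines a closed convex subset of $X\times X$.
\end{lemma}
\proof
By (B2) and compactness, a segment $[y,y']$ can be cut into finitely many pieces, each lying in an apartment with a given point $x$. This gives the triangle inequality for $N\circ\sigma$. It then also shows that contracting $y$ and $y'$ towards $x$ by a factor $t\in[0,1]$ yields a pair on which $N\circ\sigma$ is at most $tN(\sigma(y,y'))$.

Let $m$, $m''$ and $m'$ be the points with parameter $t$ on $[x,y]$, $[x,y']$ and $[x',y']$. We obtain
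$$N(\sigma(m,m'))\leq N(\sigma(m,m''))+N(\sigma(m'',m'))\leq tN(\sigma(y,y'))+(1-t)N(\sigma(x,x')).$$
For the last statement, use the functions $N(p)=\max_{w\in W}\<\lambda,wp\>$ with $\lambda\in E$.
\qed

Call $\lambda\in E$ \emph{subordinate} to $p\in E$ if $\<a,p\>\geq0$ implies $\<a,\lambda\>\geq0$ for every normal vector $a$ of a reflection hyperplane. Equivalently, $\lambda$ lies in the smallest closed sector-face containing $p$.

\begin{lemma}\label{lem:sub}
Let $e,p\in E$. If $\<\lambda,e-p\>\geq0$ for all $\lambda$ subordinate to $p$, then $p\in\conv(We)$.
\end{lemma}
\proof
Suppose not. Let $k$ be the point of $\conv(We)$ nearest to $p$, and put $\lambda=p-k$. The distance function $h$ to $\conv(We)$ is convex and $W$-invariant, with gradient $\lambda/|\lambda|$ at $p$. Let $s\in W$ be a reflection with normal vector $a$. From $h(sp)=h(p)$ we get $\<\lambda,sp-p\>\leq0$, so $\<a,p\>>0$ implies $\<a,\lambda\>\geq0$. If $\<a,p\>=0$, then $s$ fixes $p$ and $k$, so $\<a,\lambda\>=0$. Thus $\lambda$ is subordinate to $p$. But $\<\lambda,e-p\>\leq\<\lambda,k-p\><0$.
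\qed

\subsection{The completion as an intersection}\label{section:inter}

Put $Y=X^\omega$ and $Z=Y^\omega$, so that $X\subset Y\subset Z$ by means of constant sequences. We identify $\Xb$ with the closure of $X$ in $Y$. There is a second embedding
$$\varphi:Y\to Z,$$
namely the ultrapower of the inclusion $X\to Y$. It is isometric, preserves vector distances and takes charts to charts. The extensions of an isometry of $X$ commute with $\varphi$.

For an apartment $A$ of $Y$ we write $\Omega_A=A\cap\Xb$. Statements close to (ii) and (iii) below appear in \cite[\S 4]{Str11}.

\begin{lemma}\label{lem:inter}
\begin{itemize}
\item[(i)] We have $Y\cap\varphi(Y)=\Xb$, and $\varphi$ is the identity on this set. Hence $\Omega_A=A\cap\varphi(A)$ is a Weyl polyhedron.
\item[(ii)] The interior of $\Omega_A$, taken in $A$, is contained in $X$.
\item[(iii)] Every vector tangent to $\Xb$ lies in a chamber contained in $\Xb$.
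\end{itemize}
\end{lemma}
\proof
(i) The map $\varphi$ fixes $X$ pointwise, and therefore $\Xb$. Suppose $y=\varphi(y')$, where $y\in Y$ and $y'$ is represented by a sequence $(x_n)$ in $X$. Then $\lim_\omega\dd(y,x_n)=0$, so $y\in\Xb$. Now apply (B1) in $Z$.

(ii) Let $z$ be an interior point of a full-dimensional simplex $S\subset\Omega_A$, and let $0<\delta<\dd(z,\partial S)$. Choose points of $X$ within $\delta$ of the vertices of $S$. Joining them by iterated geodesic cones gives a continuous map $h:S\to X$. By convexity of the metric, $h$ moves no point by more than $\delta$. The same holds for $\rho\circ h:S\to A$, where $\rho$ is the retraction from (B4). By Brouwer's theorem, $z$ lies in the image of $\rho\circ h$. Since $\rho^{-1}(z)=\{z\}$, it lies in the image of $h$.

(iii) Let $z$ be the limit of points $z_n\in X$. The sectors from $z_n$ towards a fixed chamber at infinity of $X$ lie in $X$, and they converge to the corresponding sector from $z$. So $\Xb$ contains some chamber at $z$. Choose an apartment $A$ of $Y$ containing this chamber and the given vector at $z$. Then $\Omega_A$ is a Weyl polyhedron with non-empty interior, so its tangent cone at $z$ is a union of chambers.
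\qed

\subsection{Root groups}\label{section:root}

In this subsection $X$ is incomplete, irreducible, of dimension at least three, and thick at infinity. Then $Z$ has the last three properties as well. It is not a cone over a spherical building, since otherwise $X$ would be one too and would be complete. By Tits' theorem (\cite{Tit86}), $Z$ is the Bruhat-Tits building of a valuation of the root groups of its building at infinity.

These root groups can be indexed by a root system $\Phi\subset E$ with Weyl group $W$ (\cite{Tit94}, \cite{Tim00}). If $W$ has type $\mathsf{B}_n$ we always take $\Phi$ of type $\mathsf{BC}_n$. Thus for every chart there are groups $U_a$ ($a\in\Phi$), where $U_a$ is the root group if $a$ is indivisible, and $U_{2a}$ is a subgroup of $U_a$ which may be trivial or all of $U_a$. Unless $b$ is a negative multiple of $a$, they satisfy
\begin{equation}\label{eq:comm}
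[U_a,U_b]\leq\<U_c\mid c=ka+lb\in\Phi,\ k,l\geq1\>.
\end{equation}

We arrange these data to be invariant under all isometries of $Z$. In the simply laced types this is automatic. In type $\mathsf{B}_n$ we replace the family $(U_{2a})$ by the family generated by its images under all automorphisms of the building at infinity, which preserves~(\ref{eq:comm}). In type $\mathsf{F}_4$ an isometry might interchange the two classes of walls. In that case (\ref{eq:comm}) holds both for $\Phi$ and for its dual, so the groups of orthogonal roots commute. We then rescale all roots to length one, and (\ref{eq:comm}) remains true with real coefficients $k,l\geq1$.

Put $a^\vee=2a/\<a,a\>$. Since type $\mathsf{G}_2$ does not occur,
\begin{equation}\label{eq:cartan}
\<b,a^\vee\>\leq2\quad\mbox{for all $a,b\in\Phi$ with $b\neq2a$.}
\end{equation}

Let $z$ be a point of an apartment $A$ of $Z$. Denote by $V_a$ the group of automorphisms of $T_zZ$ induced by the stabilizer of $z$ in $U_a$. We need the following facts from Bruhat-Tits theory (\cite[\S\S 6.2, 7.4]{BT72}).
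\begin{itemize}
\item[(V1)] The stabilizer of $z$ in $U_a$ fixes the half-apartment $\<a,\cdot-z\>\geq0$ of $A$. If $a$ is indivisible and $\pi$ is a panel at $z$ in its wall, then $V_a$ is transitive on the chambers through $\pi$ outside this half-apartment.
\item[(V2)] The groups $V_a$ satisfy~(\ref{eq:comm}).
\item[(V3)] If a vector $x$ at $z$ is tangent to $A$ and to $A'$, there is an isometry taking $A$ to $A'$ and fixing $A\cap A'$, which acts on $T_zZ$ as an element of $\<V_b\mid\<b,x\>\geq0\>$.
\end{itemize}
For (V3) one takes a product of root elements fixing $A\cap A'$, and uses that a root element fixing a neighbourhood of $z$ in $A$ acts trivially on $T_zZ$.

For $x\in T_zA$ and $r>0$, let $H(x,r)$ be the group generated by the $V_a$ with $\<a,x\>\geq r$.

\begin{lemma}\label{lem:H}
\begin{itemize}
\item[(i)] The group $H(x,r)$ does not depend on $A$, and it fixes every chamber containing $x$.
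\item[(ii)] Let $\pi$ be a panel of a chamber $c$ at $z$ in $A$. Suppose that $a$ and $2a$ are roots which vanish on $\pi$ and are non-negative on $c$. Then the group induced by $V_{2a}$ on the chambers through $\pi$ depends only on $\pi$ and $c$.
\end{itemize}
\end{lemma}
\proof
(i) By (V2), the group $H(x,r)$ is normalized by every $V_b$ with $\<b,x\>\geq0$. Independence of $A$ now follows from (V3). Given a chamber containing $x$, choose $A$ to contain it. Every root with $\<a,x\>>0$ is non-negative on this chamber, so (V1) applies.

(ii) Let $y$ be an interior vector of $\pi$. Let $x$ be an interior vector of $c$ close to $y$, and put $r=\<2a,x\>$. The roots $b$ with $\<b,x\>\geq r$ are $2a$ and those with $\<b,y\>>0$. By (i), the groups of the latter fix all chambers through $\pi$. So the group in question is the one induced by $H(x,r)$.
\qed

\subsection{Adapted apartments and depth}\label{section:depth}

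Now let $X$ be incomplete, irreducible and thick at infinity, of any dimension. Let $A$ be an apartment of $Y$ such that $\Omega_A$ has non-empty interior. By a \emph{facet} we mean a face $F$ of $\Omega_A$ of codimension one. Let $D_F$ be the half-apartment of $A$ which contains $\Omega_A$ and has $F$ in its wall.

Suppose that $\dim X\geq3$, and let $a$ be the indivisible root normal to $F$ which points into $D_F$. We say that $F$ is \emph{doubled in $A$} if $2a\in\Phi$ and some $w\in U_{2a}$ fixing $D_F$ agrees with $\varphi$ at a point of $A\setminus D_F$. Put $a_F=2a$ in this case and $a_F=a$ otherwise. In dimension at most two no facet is called doubled.

\begin{lemma}\label{lem:double}
Suppose that $2a\in\Phi$. Let $\pi\subset F$ be a panel at any point $z\in F$, and let $c\subset D_F$ and $e$ be the two chambers of $A$ through $\pi$. Then $F$ is doubled in $A$ if and only if $\varphi(e)\in V_{2a}e$. This condition depends only on $\pi$, $c$ and $e$.
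\end{lemma}
\proof
The condition is clearly sufficient. Conversely, let $w$ be as in the definition. By (B1), the points of $A$ where $w$ and $\varphi$ agree form a Weyl polyhedron containing $\Omega_A$. Its tangent cone at $z$ contains $\pi$ and a vector on which $a$ is negative, so it contains $e$. The last statement is Lemma~\ref{lem:H}(ii).
\qed

We call $A$ \emph{adapted at} $z\in\Omega_A$ if $\Omega_A$ has non-empty interior and the following hold for every facet $F$ through $z$ and every apartment $A'$ of $Y$ containing $D_F$:
\begin{itemize}
\item[(A1)] $\Omega_{A'}=\Omega_A$;
\item[(A2)] if $F$ is doubled in $A'$, then it is doubled in $A$.
\end{itemize}
By (A1) and (B3), a panel at $z$ inside a facet then lies in only one chamber contained in $\Xb$.

\begin{lemma}\label{lem:adapt}
Let $c$ and $c'$ be chambers contained in $\Xb$, at points $z$ and $z'$ which may coincide. Then some apartment containing $c$ and $c'$ is adapted at both $z$ and $z'$.
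\end{lemma}
\proof
Among the apartments $A$ of $Y$ containing $c$ and $c'$, first maximize the number of chambers of $\Omega_A$ at $z$ or $z'$. Subject to this, maximize the number of doubled facets through $z$ or $z'$. Let $F$ be a facet through one of the two points, and let $A'\supset D_F$.

If $\Omega_{A'}\neq\Omega_A$, then $\Omega_{A'}$ contains $\Omega_A$ and a point outside $D_F$. It therefore has more chambers at each point of $F$, which is impossible. This proves (A1). Every other facet has a point in the interior of $D_F$. By Lemma~\ref{lem:double}, it is doubled in $A'$ exactly when it is doubled in $A$. So (A2) follows from the second maximality condition.
\qed

\begin{lemma}\label{lem:missing}
Let $z\in\Xb$ and let $A$ be adapted at $z$. The following are equivalent: $z\in X$; no facet of $\Omega_A$ contains $z$; there are two opposite chambers at $z$ contained in $\Xb$.
\end{lemma}
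\proof
If an apartment contains two opposite chambers at $z$ which lie in $\Xb$, then it meets $\Xb$ in a neighbourhood of $z$. So each of the last two conditions implies the first, by Lemma~\ref{lem:inter}(ii). Suppose that $z\in X$, and let $c$ be a chamber of $\Omega_A$ at $z$. An apartment of $X$ through $z$ contains a chamber opposite to $c$, which gives the third condition. By the first sentence, every panel of $c$ then lies in a second chamber contained in $\Xb$. Hence no such panel lies in a facet.
\qed

For the rest of this subsection let $\dim X\geq3$. For $z\in\Omega_A$ put
$$\Psi_z(A)=\{a_F\mid F\mbox{ is a facet through }z\}.$$
For a vector $x$ at $z$ tangent to $\Omega_A$, define its \emph{depth} in $A$ to be
$$f_A(x)=\min\{\<a,x\>\mid a\in\Psi_z(A)\}\in[0,\infty].$$
The next proposition is the analogue, for the embedding $\varphi$, of what Ramos-Cuevas shows for isometries of spherical buildings in the proof of \cite[Thm.~3]{RC14}.

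\begin{prop}\label{prop:depth}
If $A$ and $A'$ are adapted at $z$, and $x$ is tangent to both $\Omega_A$ and $\Omega_{A'}$, then $f_A(x)=f_{A'}(x)$.
\end{prop}
\proof
By symmetry, it suffices to derive a contradiction from $f_A(x)<r\leq f_{A'}(x)$ with $r$ finite.

\emph{Step 1: some $u\in H(x,r)$ agrees with $\varphi$ on $T_zA'$.} We work in $A'$, and write $C$ for the tangent cone of $\Omega_{A'}$ at $z$. For every facet $F$ through $z$ choose a panel $\pi_F\subset F$ at $z$, and let $e_F$ be the chamber of $A'$ through $\pi_F$ outside $D_F$. By (V1) and Lemma~\ref{lem:double} there is $w_F\in V_{a_F}\leq H(x,r)$ with $w_Fe_F=\varphi(e_F)$. For $F'\neq F$ the root $a_F$ is positive on the interior of $\pi_{F'}$. So $w_F$ fixes all chambers through $\pi_{F'}$, by Lemma~\ref{lem:H}(i). If $u$ is the product of the $w_F$, in any order, then $u^{-1}\varphi$ fixes $C$ and all the $e_F$.

The vectors of $T_zA'$ fixed by $u^{-1}\varphi$ form a convex union $K$ of chambers. If $K\neq T_zA'$, let $b$ be the inward indivisible root of a codimension one face of $K$. By (V1), multiplying $u$ on the right by a suitable element of $V_b$ makes $K$ larger. After finitely many such moves we have $K=T_zA'$.

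It remains to check that each of these roots $b$ satisfies $\<b,x\>\geq r$. Since $b$ is non-negative on $C$ and on all the $e_F$, no $a_F$ is a positive multiple of $b$. The ray $x-tb^\vee$ leaves $C$ at a time $t\leq\<b,x\>/2$, and some $a_F$ vanishes at that point. By~(\ref{eq:cartan}),
$$r\leq\<a_F,x\>=t\<a_F,b^\vee\>\leq2t\leq\<b,x\>.$$

\emph{Step 2: the contradiction.} We now work in $A$. Move $x$ slightly into the interior of the tangent cone of $\Omega_A$, and decrease $r$ slightly. We can do this in such a way that $u\in H(x,r)$ and $f_A(x)<r$ still hold, and no line $x+\R a$ with $a\in\Phi$ meets a sector-face of codimension two.

Choose a facet $F_0$ through $z$ with $\<a_{F_0},x\><r$, and let $a$ be its indivisible root. The ray $x-ta^\vee$ leaves the tangent cone at a vector $y$, at a time $t$ with $2t\leq\<a,x\><r$. This vector is interior to a panel $\pi$ of some facet $F$. Let $c$ be the chamber of $\Omega_A$ through $\pi$.

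Consider a root $b$ with $\<b,x\>\geq r$. If $b\neq2a$, then $\<b,y\>\geq r-2t>0$ by~(\ref{eq:cartan}). If $b=2a$, then $F_0$ is not doubled in $A$, and $\<b,y\>>0$ unless $F=F_0$. By Lemma~\ref{lem:H}(i) it follows that $u$ fixes $c$, and that one of the following holds:
\begin{itemize}
\item[(a)] $u$ fixes every chamber through $\pi$;
\item[(b)] $F=F_0$ is not doubled in $A$, and $u$ acts on the chambers through $\pi$ as an element of $V_{2a}$.
\end{itemize}

The isometric embedding $u^{-1}\varphi:T_zY\to T_zZ$ fixes $c$ and $T_zA'$. The latter contains a chamber opposite to $c$. Hence $u^{-1}\varphi$ fixes the apartment of $T_zY$ spanned by these two chambers, and in particular a chamber $e\neq c$ of $Y$ through $\pi$. Thus $\varphi(e)=ue$. By (B3) there is an apartment $A''$ of $Y$ containing $D_F$ and $e$. In case (a) the chamber $e$ lies in $\Xb$ by Lemma~\ref{lem:inter}(i), contrary to (A1). In case (b) the facet $F$ is doubled in $A''$ by Lemma~\ref{lem:double}, contrary to (A2).
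\qed

\subsection{Systems in complete buildings}\label{section:complete}

Let $X_1,\dots,X_n$ be Euclidean buildings. A \emph{system} is a finite list of conditions on unknown points $x_i\in X_i$, each of the form
\begin{equation}\label{eq:system}
\sigma(gx_p,x_q)\subset Q\qquad\mbox{or}\qquad\sigma(y,x_q)\subset Q.
\end{equation}
Here $g:X_p\to X_q$ is an isometry, $y$ is a point of $X_q$, and $Q$ is a non-empty compact convex set invariant under the Weyl group of $X_q$. These data vary from one condition to another, and $p=q$ is allowed. Taking for $Q$ a ball gives an upper bound on an ordinary distance. An \emph{$\varepsilon$-solution} is a solution of the system in which every $Q$ is replaced by its closed $\varepsilon$-neighbourhood.

\begin{prop}\label{prop:complete}
If the $X_i$ are complete and a system has an $\varepsilon$-solution for every $\varepsilon>0$, then it has a solution.
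\end{prop}
\proof
Join $p$ and $q$ if they occur in a common condition. The components of this graph can be treated separately, so assume that it is connected. Then the $X_i$ have a common dimension, on which we use induction. Dimension zero is trivial.

By Lemma~\ref{lem:convex}, the sets $K_\varepsilon$ of $\varepsilon$-solutions are closed and convex in $\prod X_i$. In a complete finite-dimensional CAT(0) space, a nested family of non-empty closed convex sets has a common point or a common point at infinity (\cite[Thm.~1.1]{CL10}). We may therefore assume that $K_1$ contains a geodesic ray. Along this ray all distances occurring in the system stay bounded. Hence all its components have the same positive speed, there are no conditions of the second kind, and the endpoints $\xi_i$ of the components satisfy $g\xi_p=\xi_q$ for every condition.

For $x\in X_i$, let $x(t)$ be the unit speed ray from $x$ to $\xi_i$. Choose a line ending at $\xi_i$, and let $P_i$ be its parallel set. Then $P_i=\R\times X_i'$, where $X_i'$ is a complete building whose Weyl group $W_i'$ is the stabilizer of the direction of the line (\cite[\S 4.8]{KL97}). Every ray $x(t)$ eventually lies in $P_i$. Indeed, the angle at $x(t)$ between the two ends of the line tends to $\pi$ and takes only finitely many values, so it eventually equals $\pi$.

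Define $\bar x\in P_i$ by requiring $\bar x(t)=x(t)$ for large $t$. Then $\sigma(\bar x,\bar y)=\sigma(x(t),y(t))$ for large $t$. A bounded convex function on a ray is non-increasing, so Lemma~\ref{lem:convex} gives $\sigma(\bar x,\bar y)\subset\conv\sigma(x,y)$. Each isometry $g$ of the system induces an isometry $\bar g:P_p\to P_q$ with $\bar g\bar x=\overline{gx}$. As $\bar g$ commutes with the translations of the factor $\R$, it has the form $(s,x')\mapsto(s+\tau,g'x')$.

Take a sequence of $\varepsilon$-solutions with $\varepsilon\to0$, and write $\bar x_i=(s_i,x_i')$. Passing to a subsequence, we may assume for each condition that $s_q-s_p-\tau$ converges to a number $\kappa$, and that the vector distance from $g'x_p'$ to $x_q'$ in $X_q'$ converges to an orbit $W_q'\delta$. Then
$$\{\kappa\}\times\conv(W_q'\delta)\subset Q.$$
The linear equations $s_q-s_p-\tau=\kappa$ have approximate solutions, and hence an exact one. By induction, the system $\sigma(g'x_p',x_q')\subset\conv(W_q'\delta)$ has a solution. Together these give points $x_i\in P_i$ with $\sigma(\bar gx_p,x_q)\subset Q$ for all conditions. For large $t$, the points $x_i(t)$ solve the original system.
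\qed

\section{Results}\label{section:results}

In this section $X$ is an arbitrary Euclidean building. Our first theorem says that the points of $\Xb$ can be pushed into $X$, canonically and without increasing any vector distance.

\begin{theorem}\label{thm:push}
One can assign to each $z\in\Xb$ a vector $v(z)$ at $z$, tangent to $\Xb$, in such a way that the following hold.
\begin{enumerate}
\item We have $v(z)=0$ if and only if $z\in X$. For every $z\in\Xb$, the point $z+tv(z)$ lies in $X$ for all sufficiently small $t>0$.
\item We have $v(gz)=gv(z)$ for every isometry $g$ of $X$.
\item For any two points $z,z'\in\Xb$ and all sufficiently small $t>0$,
$$\sigma\big(z+tv(z),\,z'+tv(z')\big)\subset\conv\sigma(z,z').$$
\end{enumerate}
\end{theorem}

The second is the precise form of the statement in the introduction.

\begin{theorem}\label{thm:main}
Consider a system of the form~(\ref{eq:system}) with all unknowns in $X$. If it has an $\varepsilon$-solution for every $\varepsilon>0$, then it has a solution in $X$. Moreover, its solutions in $X$ are dense among its solutions in $\Xb$.
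\end{theorem}

Finiteness of the system cannot be dropped. If points $y_n\in X$ converge to $z\in\Xb\setminus X$, the countably many conditions $\dd(y_n,x)\leq\dd(y_n,z)$ have $\varepsilon$-solutions for every $\varepsilon>0$ but no solution in $X$. For such problems one does need completeness, and hence the criteria of~\cite{MSSS}.

We record three consequences.

\begin{cor}\label{cor:disp}
Let $S$ be a finite non-empty set of isometries of $X$, let $m_s>0$ for $s\in S$, and let $N$ be a $W$-invariant norm. Then the joint displacement and the energy,
$$x\mapsto\max_{s\in S}N(\sigma(sx,x))\qquad\mbox{and}\qquad x\mapsto\sum_{s\in S}m_sN(\sigma(sx,x))^2,$$
attain their infima on $X$. In particular, a finitely generated group with almost fixed points fixes a point of $X$.
\end{cor}

This contains the theorems of Struyve and of Le Bars, L\'ecureux and Schillewaert quoted in the introduction.

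\begin{cor}\label{cor:bary}
The barycenter of a finitely supported probability measure on $X$ and the circumcenter of a non-empty compact subset of $X$, both formed in $\Xb$, lie in $X$.
\end{cor}

For the third consequence, let $K$ be any field with a non-archimedean absolute value. A norm on $K^n$ is \emph{split} if it has the form $\max_i c_i|v_i|$ in some basis, with real $c_i>0$. The \emph{joint spectral radius} of a finite set $S\subset\mathrm{GL}_n(K)$ is $\rho=\lim_k\max_{w\in S^k}\|w\|^{1/k}$, where operator norms refer to the maximum norm; see~\cite{Bre21} for background.

\begin{cor}\label{cor:norm}
There is a split norm on $K^n$ for which every element of $S$ has operator norm at most $\rho$.
\end{cor}

We first prove Theorem~\ref{thm:push} case by case, and then deduce the other statements.

\paragraph{The reduction to irreducible buildings.}
After replacing $W$ by a reflection subgroup, $X$ becomes the product of a Euclidean space and of irreducible buildings which are thick at infinity (\cite[\S 4.9]{KL97}, \cite[4.12]{KW14}). Statement 3 for the subgroup implies statement 3 for $W$. The reduced structure is determined by the branching of apartments, so isometries preserve the Euclidean factor and permute the others.

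It therefore suffices to construct $v$ on one factor from each isometry class. We then transport it to the other factors of that class, which is unambiguous by statement 2, and take the product. On complete factors we put $v=0$. So assume that $X$ is incomplete, irreducible and thick at infinity.

Once $v$ has been defined, statement 3 will be verified in the following setting. We may assume that $z\neq z'$, and we write $v=v(z)$ and $v'=v(z')$. By Lemmas~\ref{lem:inter}(iii) and~\ref{lem:adapt}, there is an apartment $A$ which is adapted at $z$ and $z'$, and to which $v$ and $v'$ are tangent. In a chart for $A$, put
$$e=z'-z,\qquad p=e+t(v'-v).$$
We must show that $p\in\conv(We)$ for small $t>0$. By Lemma~\ref{lem:sub} it is enough to prove that
\begin{equation}\label{eq:goal}
\<\lambda,v-v'\>\geq0\quad\mbox{for all $\lambda$ subordinate to $p$.}
\end{equation}

\paragraph{The buildings of dimension at least three.}
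Fix $z\in\Xb$. Any two vectors at $z$ tangent to $\Xb$ are tangent to a common adapted apartment. By Proposition~\ref{prop:depth}, the depths $f_A$ of the adapted apartments define a single function $f$ on these vectors. Let $v(z)$ be the shortest vector with $f\geq1$.

Such a vector exists, because in an adapted apartment the set $\{f\geq1\}$ is the non-empty polyhedron
$$\{x\in E\mid\<a,x\>\geq1\mbox{ for all }a\in\Psi_z(A)\},$$
and only finitely many such polyhedra occur. It is unique, because two candidates would lie in one of these convex polyhedra. The construction uses only $\varphi$ and the invariant data of Section~\ref{section:root}, so statement 2 holds.

Let $A$ be any adapted apartment to which $v(z)$ is tangent. We have $v(z)=0$ exactly when $\Psi_z(A)$ is empty. For small $t>0$, the point $z+tv(z)$ is interior to $\Omega_A$. So statement 1 follows from Lemmas~\ref{lem:missing} and~\ref{lem:inter}(ii).

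Now take $A$ as in the setting for~(\ref{eq:goal}). As $v$ is the shortest vector of the polyhedron above, it is a non-negative linear combination of roots $a\in\Psi_z(A)$ with $\<a,v\>=1$. We claim that each such root satisfies $\<a,p\>\geq0$ for small $t$. Since $z'\in\Omega_A$ we have $\<a,e\>\geq0$, and the claim is clear if this inequality is strict. If $\<a,e\>=0$, then the facet belonging to $a$ also contains $z'$. Hence $a\in\Psi_{z'}(A)$, and
$$\<a,p\>=t\big(\<a,v'\>-1\big)\geq0.$$
This proves the claim. It follows that $\<\lambda,v\>\geq0$ for all $\lambda$ subordinate to $p$. Interchanging $z$ and $z'$ replaces $p$ by $-p$, and gives $\<-\lambda,v'\>\geq0$. Adding the two inequalities yields~(\ref{eq:goal}).

\paragraph{The trees and the buildings of dimension two.}
No root groups are available here, and none are needed. Put $v(z)=0$ for $z\in X$, and let $z\in\Xb\setminus X$. By Lemma~\ref{lem:missing}, no two opposite chambers at $z$ lie in $\Xb$. If $X$ is a tree, there is thus a single unit vector at $z$ tangent to $\Xb$, and we call it $v(z)$.

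If $\dim X=2$, the directions of $Y$ at $z$ form a (possibly weak) generalized $m$-gon with $m\geq3$ and edges of length $\pi/m$. By Lemma~\ref{lem:inter} and (B2), the directions tangent to $\Xb$ form a connected union $\Sigma$ of edges. The first and last edges of a non-backtracking path with $m+1$ edges are opposite. So $\Sigma$ is a tree of diameter at most $\pi$. Let $v(z)$ be the unit vector in the direction of its center. The center is within $\pi/2$ of every point of $\Sigma$, and at least $\pi/(2m)$ away from every leaf.

Statement 2 is clear in both dimensions. In an adapted apartment, $v(z)$ is not tangent to a facet, since in dimension two the directions of facets are leaves. So statement 1 follows from Lemma~\ref{lem:inter}(ii). Note also that $v(z)$ makes an angle of at most $\pi/2$ with every vector at $z$ tangent to $\Xb$.

To prove~(\ref{eq:goal}), suppose first that no facet of $\Omega_A$ contains both $z$ and $z'$. This is always the case for trees. For small $t$, the vector $p$ is then interior to the tangent cone of $\Omega_A$ at $z$, and $-p$ is interior to the one at $z'$. If $\lambda$ is subordinate to $p$, then $\lambda$ and $-\lambda$ lie in these respective cones. Therefore $\<\lambda,v\>\geq0\geq\<\lambda,v'\>$.

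Suppose next that $\dim X=2$ and that $[z,z']$ lies in a facet. Then $z,z'\notin X$, and the directions of $e$ at $z$ and of $-e$ at $z'$ are leaves. The unit vectors $v$ and $v'$ point to the same side of this segment. They make angles $\theta,\theta'\in[\pi/(2m),\pi/2]$ with $e$ and $-e$ respectively. By symmetry assume that $\theta\geq\theta'$. Then $p$ is either a positive multiple of $e$ or points slightly to the other side of the segment. So every $\lambda$ subordinate to $p$ is a non-negative combination of $e$ and the unit vector $\lambda_0$ at angle $\pi/m$ from $e$ on that other side. We have $\<e,v-v'\>=|e|(\cos\theta+\cos\theta')\geq0$, and
\begin{align*}
\<\lambda_0,v-v'\>&=\cos\Big(\theta+\frac{\pi}{m}\Big)+\cos\Big(\theta'-\frac{\pi}{m}\Big)\\
&=2\cos\Big(\frac{\theta+\theta'}{2}\Big)\cos\Big(\frac{\theta-\theta'}{2}+\frac{\pi}{m}\Big).
\end{align*}
Both factors are non-negative, because the last angle is at most $\pi/4+3\pi/(4m)\leq\pi/2$. This proves~(\ref{eq:goal}), and with it Theorem~\ref{thm:push}.

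\paragraph{From approximate to exact solutions.}
Consider a system as in Theorem~\ref{thm:main}. Its isometries extend to the complete building $Y=X^\omega$, where it has a solution by Proposition~\ref{prop:complete}. This solution is represented by a bounded sequence in $X^n$. Hence a single closed ball of $\Xb^n$ contains $\varepsilon$-solutions for every $\varepsilon>0$. By Lemma~\ref{lem:convex}, applied in $Y$, these form a nested family of non-empty bounded closed convex subsets of the complete CAT(0) space $\Xb^n$. Such a family has a common point, so there is a solution in $\Xb$.

Let $(z_1,\dots,z_n)$ be any solution in $\Xb$, and put $x_i=z_i+tv(z_i)$. Since there are only finitely many conditions, Theorem~\ref{thm:push} gives, for all small $t>0$, that $x_i\in X$ and
\begin{align*}
\sigma(gx_p,x_q)&=\sigma\big(gz_p+tv(gz_p),\,z_q+tv(z_q)\big)\subset\conv\sigma(gz_p,z_q)\subset Q,\\
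\sigma(y,x_q)&=\sigma\big(y+tv(y),\,z_q+tv(z_q)\big)\subset\conv\sigma(y,z_q)\subset Q.
\end{align*}
So $(x_1,\dots,x_n)$ is a solution in $X$, and it tends to $(z_1,\dots,z_n)$ as $t\to0$. This proves Theorem~\ref{thm:main}.

\paragraph{The corollaries.}
For Corollary~\ref{cor:disp}, take a minimizing sequence. Along a subsequence, each $N(\sigma(sx,x))$ converges to a number $r_s$. Any solution of the system $N(\sigma(sx,x))\leq r_s$ is a minimizer, and one exists by Theorem~\ref{thm:main}.

For Corollary~\ref{cor:bary}, let $z\in\Xb\setminus X$ and $y\in X$. By Theorem~\ref{thm:push} and strict convexity of $\dd(\cdot,y)^2$, we have $\dd(z+tv(z),y)<\dd(z,y)$ for small $t>0$. So $z$ is not the barycenter of a finitely supported measure on $X$. Now suppose that a compact set $C\subset X$ lies in the closed ball of radius $R$ about $z$. For small $t>0$, the sets $\{y\in C\mid\dd(z+tv(z),y)<R\}$ are open in $C$. By convexity they increase as $t$ decreases, and they cover $C$. One of them therefore equals $C$, so $z$ is not the circumcenter of $C$.

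For Corollary~\ref{cor:norm}, recall that the split norms on $K^n$ form a Euclidean building modelled on $\R^n$ with the symmetric group as Weyl group (\cite[\S 3]{Par00}). For a split norm $x$, the coordinates of $\sigma(x,x\circ s)$ have sum $\log|\det s|$, and the largest one is the logarithm of the operator norm of $s$. Bounding these operator norms by $\rho$ is thus a system of the form~(\ref{eq:system}).

Given $\rho'>\rho$, choose $k\geq1$ with $\|w\|\leq(\rho')^k$ for all $w\in S^k$. The usual Rota-Strang norm
$$x(v)=\max\{(\rho')^{-l}\|wv\|\mid 0\leq l<k,\ w\in S^l\}$$
satisfies $x\circ s\leq\rho'x$ for all $s\in S$. It is split, because any two split norms are split in a common basis, so that their maximum is split. Hence the system has $\varepsilon$-solutions for every $\varepsilon>0$, and Theorem~\ref{thm:main} provides the required norm.

\end{document}
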